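# Minimum-Time Bilateral Boundary Control of Shockwaves in the Nonlinear LWR Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design static boundary feedback that brings freeway traffic to a standing shockwave at a prescribed position. The plant is the nonlinear Lighthill–Whitham–Richards (LWR) model with any smooth uniformly concave fundamental diagram, and the initial density is arbitrary. Using two predictors built from vehicle counts, we compute the least time in which any inlet and outlet controls can steer a given state to the setpoint. An explicit feedback law attains this time from every initial state. The closed loop is well posed for entropy solutions and globally stable in the $L^1$ norm, and its worst-case settling time is found exactly. No continuous feedback is time-optimal, but for every $\varepsilon>0$ we construct a continuous feedback that loses at most $\varepsilon$ from every initial state.

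## I. Introduction

A queue on a freeway begins at a density jump, where free traffic runs into congested traffic. When more vehicles arrive than the queue discharges, the jump travels upstream. By metering the flow at both ends of a segment, one can try to stop it at a chosen location. It is then natural to ask from which traffic conditions this is possible, and how fast.

Yu, Diagne, Zhang and Krstic [1] treat this problem for the Greenshields flux with a predictor-based backstepping controller. Their main theorem asserts local exponential stability in $H^1$ for states with a single shock. Its proof is carried out for the linearized transport equations. Local $H^2$ stabilization of a shock at an arbitrary exponential rate is proved for the Burgers equation in [2] and for the Aw–Rascle–Zhang model in [3].

The closest global result is due to Perrollaz [4]. A saturated feedback at one boundary, with sufficiently small parameters, stabilizes a standing shock exponentially in $L^1$ for BV initial data. The global results of [5] require positive characteristic speeds, which excludes standing shocks. Tumash, Canudas-de-Wit and Delle Monache [6] use the Hamilton–Jacobi form of the LWR model to design a tracking feedback for a triangular flux.

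Estimates of the minimal time to reach a constant free-flow state by inlet control are given in [7]. Profiles attainable by open-loop control are studied through backward characteristics in [8], [9], and Lemma 4 below uses the same idea. Stabilization in optimal time is known for small smooth solutions of homogeneous hyperbolic systems [10].

This paper makes two contributions. First, exponential convergence to the shock is replaced by exact convergence, for the nonlinear model and from every initial density, in a time that no control can improve for that initial density. Second, we show that continuity of the feedback necessarily costs time, and that the cost can be made uniformly as small as desired. We rely on the variational theory of vehicle counts [11], [12], on the link between order preservation and nonexpansiveness [13], and on fractional-power finite-time feedback [14].

Section II states the problem and Section III rewrites it in terms of vehicle counts. Section IV presents the controllers and the two theorems, which are proved in Sections V and VI. Section VII specializes to the setting of [1].

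## II. Problem Statement

### A. LWR traffic model

The density obeys
$$\partial_t\rho+\partial_xQ(\rho)=0,\qquad 0<x<L,\quad t>0. \tag{1}$$
We assume $Q\in C^2([0,\rho_m])$, $Q''<0$ and $Q(0)=Q(\rho_m)=0$. The capacity $q_m=Q(\rho_j)$ is attained at the density $\rho_j$ that separates free from congested traffic.

The state space $\mathcal X$ consists of all measurable functions $(0,L)\to[0,\rho_m]$. A *trajectory* is an $\mathcal X$-valued function $\rho\in C([0,\infty);L^1)$ that satisfies Kruzhkov's entropy inequalities in the open strip. We use the following known facts.

**(F1)** [16] A trajectory has traces $r_0(t)$ and $r_L(t)$ at $x=0$ and $x=L$, attained strongly in $L^1_{\rm loc}$ in time.

**(F2)** [15] Any two trajectories satisfy, in distributions,
$$\partial_t|\rho-\tilde\rho|+\partial_x\big[\operatorname{sgn}(\rho-\tilde\rho)(Q(\rho)-Q(\tilde\rho))\big]\le0 .$$

### B. Boundary actuation

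The inputs are measurable metering rates $q_{\rm in}(t),q_{\rm out}(t)\in[0,q_m]$. A trajectory is a *solution* for these inputs if, for almost every $t$,
$$\begin{aligned}Q(r_0)&\le q_{\rm in},&&\text{with equality unless } r_0>\rho_j,\\ Q(r_L)&\le q_{\rm out},&&\text{with equality unless } r_L<\rho_j.\end{aligned}\tag{2}$$
This is the boundary condition of [17] for a free inlet density with flux $q_{\rm in}$ and a congested outlet density with flux $q_{\rm out}$. Every trajectory is a solution for the inputs $Q(r_0),Q(r_L)$, so (2) covers every way of actuating the boundaries.

**(F3)** [17], [18] For every initial density $\rho_0\in\mathcal X$ and all inputs, a solution exists.

A closed-loop solution is a solution whose inputs equal the feedback values for almost every $t$.

### C. Control objective

Fix $0<l^\star<L$ and $0<\rho_{\rm f}^\star<\rho_j<\rho_{\rm c}^\star<\rho_m$ with $Q(\rho_{\rm f}^\star)=Q(\rho_{\rm c}^\star)=q^\star$. The setpoint is the stationary trajectory
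$$\rho^\star(x)=\begin{cases}\rho_{\rm f}^\star,&x<l^\star,\\ \rho_{\rm c}^\star,&x>l^\star.\end{cases}$$
Its characteristic speeds, input delays and spare capacity are
$$u_{\rm f}=Q'(\rho_{\rm f}^\star),\quad u_{\rm c}=-Q'(\rho_{\rm c}^\star),\quad D_{\rm f}=\frac{l^\star}{u_{\rm f}},\quad D_{\rm c}=\frac{L-l^\star}{u_{\rm c}},\quad \beta=q_m-q^\star .$$
We want to make $\rho^\star$ stable and to reach it as early as possible. Besides the $L^1$ norm we use
$$\|f\|_*=\max_{x\le y}\Big|\int_x^yf\Big|\le\|f\|_{L^1}.$$

**Remark 1.** Replacing $x$ by $L-x$, $\rho$ by $\rho_m-\rho$ and $Q$ by $Q(\rho_m-\cdot)$ exchanges inlet with outlet and free with congested traffic. Boundary arguments are therefore written for the inlet only.

## III. Vehicle-Count Model

A *count* of a trajectory is a Lipschitz function $N$ with $\partial_xN=-\rho$ and $\partial_tN=Q(\rho)$. It is unique up to a constant.

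**(F4)** A Lipschitz function with $-\rho_m\le\partial_xN\le0$ is a count if and only if it is a viscosity solution of $\partial_tN=Q(-\partial_xN)$ in the open strip. This is the equivalence in [19], localized by finite propagation speed. Such a viscosity solution is determined by its values on $\Gamma=\{t=0\}\cup\{x=0\}\cup\{x=L\}$ [20].

Define the count error
$$w(x,t)=N(x,t)-q^\star t+\int_0^x\rho^\star,\qquad \partial_xw=\rho^\star-\rho,\qquad \partial_tw=Q(\rho)-q^\star. \tag{3}$$
Then $\rho(\cdot,t)=\rho^\star$ exactly when $w(\cdot,t)$ is constant. We call this constant the *level*. The controller is free to choose it. For two states, $\|\tilde\rho-\rho\|_*=\max(\tilde w-w)-\min(\tilde w-w)$.

For $\tau\ge0$ let
$$R(\xi,\tau)=\max_{0\le r\le\rho_m}\{\tau Q(r)-\xi r\}.$$
This function is convex, positively homogeneous, subadditive and nondecreasing in $\tau$, and $R(0,\tau)=q_m\tau$. For $\tau>0$ it is $C^1$ with gradient $(-r,Q(r))$, where $r$ is the maximizer. Its slope in $\xi$ lies in $[-\rho_m,0]$, and is at most $-\rho_j$ for $\xi<0$.

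The corresponding kernel for $w$ is
$$\begin{aligned}K(x,y,\tau)&=R(x-y,\tau)-q^\star\tau+\int_y^x\rho^\star\\&=\max_r\Big\{\tau(Q(r)-q^\star)+\int_y^x(\rho^\star-r)\Big\}.\end{aligned}\tag{4}$$
Taking $r\in[\rho_{\rm f}^\star,\rho_{\rm c}^\star]$ such that the last integral vanishes shows that $K\ge0$.

The *setpoint characteristic* from $(x,t)$ is the backward line with speed $u_{\rm f}$ if $x\le l^\star$, and with speed $-u_{\rm c}$ if $x\ge l^\star$. Its *foot* is the point where it meets $\Gamma$. The kernel $K$ vanishes between any two of its points, since the maximizer in (4) is then $\rho^\star_{\rm f}$ or $\rho^\star_{\rm c}$.

Let $\theta(y)=(l^\star-y)/u_{\rm f}$ for $y\le l^\star$ and $\theta(y)=(y-l^\star)/u_{\rm c}$ for $y\ge l^\star$. Then
$$\varphi(y,\tau):=\min_{0\le x\le L}K(x,y,\tau)=\begin{cases}0,&\tau\le\theta(y),\\ K(l^\star,y,\tau),&\tau\ge\theta(y).\end{cases}\tag{5}$$
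The first case follows from the preceding paragraph. For $\tau>\theta(y)$, the maximizer $r$ in $K(l^\star,y,\tau)$ lies in $(\rho_{\rm f}^\star,\rho_{\rm c}^\star)$. The convex function $K(\cdot,y,\tau)$ then has one-sided slopes $\rho_{\rm f}^\star-r<0<\rho_{\rm c}^\star-r$ at $l^\star$, which gives the second case. In that range $\partial_\tau\varphi=Q(r)-q^\star>0$.

Thus $\varphi$ is continuous, convex and nondecreasing in $\tau$, and positive for $\tau>\theta(y)$. Taking $r=\rho_j$ in (4) gives $\varphi\ge\beta\tau-\rho_mL$.

## IV. Predictor-Based Control Design

### A. Time-optimal law

Given $\rho\in\mathcal X$, let $w$ be any primitive of $\rho^\star-\rho$, and write $z_+=\max\{z,0\}$. We predict the highest and lowest levels available after a time $T$ by
$$P^+(T)=\min_{0\le y\le L}\{w(y)+\varphi(y,T)\},\qquad P^-(T)=\max\{P_{\rm f}(T),P_{\rm c}(T)\},$$
where
$$\begin{aligned}P_{\rm f}(T)&=\max\{w(y):0\le y\le(l^\star-u_{\rm f}T)_+\}-q^\star(T-D_{\rm f})_+,\\ P_{\rm c}(T)&=\max\{w(y):\min\{L,l^\star+u_{\rm c}T\}\le y\le L\}-q^\star(T-D_{\rm c})_+.\end{aligned}$$
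Both predictors are continuous in $T$. The predictor $P^+$ is nondecreasing from $\min w$ to $+\infty$, and $P^-$ is nonincreasing from $\max w$ to $-\infty$. Their first meeting defines
$$T^\star(\rho)=\min\{T\ge0:P^-(T)\le P^+(T)\},\qquad c[w]=P^-(T^\star)=P^+(T^\star). \tag{6}$$
Equivalently, $c[w]=\min_T\max\{P^-(T),P^+(T)\}$. This form shows that
$$w\le\tilde w\ \Rightarrow\ c[w]\le c[\tilde w],\qquad c[w+k]=c[w]+k\quad(k\in\mathbb R),\qquad c[0]=0. \tag{7}$$

The control law is
$$q_{\rm in}=\sigma_0\big(w(0)-c[w]\big),\quad q_{\rm out}=\sigma_0\big(w(L)-c[w]\big),\quad \sigma_0(E)=\begin{cases}q_m,&E<0,\\ q^\star,&E=0,\\ 0,&E>0.\end{cases}\tag{8}$$
By (7), it depends only on the current density and not on the choice of primitive.

To express the worst case, put $n_{\rm f}=q^\star D_{\rm f}-\rho_{\rm f}^\star l^\star$ and $n_{\rm c}=q^\star D_{\rm c}+\rho_{\rm c}^\star(L-l^\star)$. Let $T_{\max}$ be the least $T\ge\max\{D_{\rm f},D_{\rm c}\}$ such that
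$$R(l^\star-L,T)\ge\rho_mL+n_{\rm f},\qquad R(l^\star,T)\ge n_{\rm c}. \tag{9}$$

### B. Continuous law

For $\eta>0$, replace the relay $\sigma_0$ by
$$\sigma_\eta(E)=\begin{cases}q^\star+\beta\min\{1,\sqrt{-E/\eta}\},&E\le0,\\ q^\star-q^\star\min\{1,\sqrt{E/\eta}\},&E\ge0.\end{cases}$$
Let $S_t$ be the flow of the count error under $q_{\rm in}=\sigma_\eta(w(0,t))$ and $q_{\rm out}=\sigma_\eta(w(L,t))$. It is constructed in Section VI. Set
$$P_\eta^-(T)=\inf\{C:S_T(w-C)\le0\},\qquad P_\eta^+(T)=\sup\{C:S_T(w-C)\ge0\},$$
$$c_\eta[w]=\inf_{T\ge0}\max\{P^-_\eta(T),P^+_\eta(T)\}.$$
The continuous law is
$$q_{\rm in}=\sigma_\eta\big(w(0)-c_\eta[w]\big),\qquad q_{\rm out}=\sigma_\eta\big(w(L)-c_\eta[w]\big). \tag{10}$$

### C. Main results

**Theorem 1.** *For every setpoint of Section II-C and every $\rho_0\in\mathcal X$, the following hold.*

*(i) No trajectory starting from $\rho_0$ equals $\rho^\star$ at a time $T<T^\star(\rho_0)$.*

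*(ii) The closed loop (1), (2), (8) has exactly one solution, and*
$$\rho(\cdot,t)=\rho^\star\qquad\text{for all }t\ge T^\star(\rho_0).$$

*(iii) The maximum of $T^\star$ over $\mathcal X$ is $T_{\max}$. It is attained at the empty road or at the fully jammed road.*

*(iv) For all $t\ge0$, $\|\rho(\cdot,t)-\rho^\star\|_{L^1}\le2\|\rho_0-\rho^\star\|_{L^1}$. Consequently, for every $\gamma>0$,*
$$\|\rho(\cdot,t)-\rho^\star\|_{L^1}\le2e^{\gamma(T_{\max}-t)}\|\rho_0-\rho^\star\|_{L^1}.$$

*(v) If $\tilde\rho$ is a solution whose inputs equal its feedback values plus errors $d_{\rm in}(t),d_{\rm out}(t)$, then*
$$\|\tilde\rho(\cdot,t)-\rho(\cdot,t)\|_*\le\|\tilde\rho_0-\rho_0\|_*+\int_0^t(|d_{\rm in}|+|d_{\rm out}|). \tag{11}$$

**Theorem 2.** *(i) For every $\varepsilon>0$ there is $\eta>0$ with the following properties. The law (10) is $\frac12$-Hölder continuous on $\mathcal X$ in the $L^1$ norm. For every $\rho_0\in\mathcal X$, the closed loop (1), (2), (10) has exactly one solution, and*
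$$\rho(\cdot,t)=\rho^\star\qquad\text{for all }t\ge T^\star(\rho_0)+\varepsilon.$$
*Estimate (11) holds, and with $\delta=\|\rho_0-\rho^\star\|_{L^1}$,*
$$\|\rho(\cdot,t)-\rho^\star\|_{L^1}\le\delta+2q_m(T_{\max}+\varepsilon)\sqrt{\delta/\eta}. \tag{12}$$

*(ii) No static feedback that is $L^1$-continuous and has $\rho^\star$ as an equilibrium steers every $\rho_0$ to $\rho^\star$ in time $T^\star(\rho_0)$.*

## V. Proof of Theorem 1

We first record the Lax–Hopf formula and derive a comparison principle for (2). We then show that a level $C$ can be reached at time $T$ exactly when $P^-(T)\le C\le P^+(T)$. Next we show that $c[w]$ is conserved along the optimal trajectory, so that this trajectory solves the closed loop. A Lyapunov functional gives stability.

The first lemma is classical [11], [12]. We include a proof of the form needed here.

**Lemma 1.** *(a) Let $G$ be a function on $\Gamma$. Assume that $G(\cdot,0)$ is Lipschitz with $-\partial_xG(\cdot,0)\in\mathcal X$, and that $G(0,\cdot)$, $G(L,\cdot)$ are nondecreasing on $[0,\infty)$ and Lipschitz on $(0,\infty)$. Then*
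$$N(x,t)=\min_{(y,s)\in\Gamma,\ s\le t}\{G(y,s)+R(x-y,t-s)\} \tag{13}$$
*is a count, and $N(\cdot,0)=G(\cdot,0)$.*

*(b) Every count satisfies (13) with $G=N|_\Gamma$. In terms of $w$,*
$$w(x,t)\le w(y,s)+K(x,y,t-s)\qquad\text{for all }x,y\in[0,L],\ 0\le s\le t, \tag{14}$$
*and for each $(x,t)$ equality holds at some $(y,s)\in\Gamma$, called a minimizer.*

*Proof.* (a) The minimum exists because $G$ is lower semicontinuous. Subadditivity of $R$ gives
$$N(x,t)\le N(y,s)+R(x-y,t-s),\qquad s\le t. \tag{15}$$
If $(y,s)$ is a minimizer for $(x,t)$ and $t'<t$, the competitor $(y,\min\{s,t'\})$ gives $N(x,t')\le N(x,t)$. Hence $N$ is Lipschitz, with $-\rho_m\le\partial_xN\le0$ and $0\le\partial_tN\le q_m$. The initial value is attained because $R(\xi,0)=\rho_m(-\xi)_+$.

Let a smooth function $\psi$ touch $N$ at an interior point $(x,t)$, and put $r=-\partial_x\psi\in[0,\rho_m]$ there. If $\psi$ touches from above, (15) gives $\partial_t\psi-vr\le R(v,1)$ for every $v$. The choice $v=Q'(r)$ yields $\partial_t\psi\le Q(r)$.

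If $\psi$ touches from below, take a minimizer $(y,s)$ and put $(\xi,\tau)=(x-y,t-s)$. By homogeneity,
$$N(x-\lambda\xi,t-\lambda\tau)\le N(x,t)-\lambda R(\xi,\tau),\qquad 0<\lambda<1,$$
so $\tau\partial_t\psi-\xi r\ge R(\xi,\tau)$. For $\tau>0$ this gives $\partial_t\psi\ge Q(r)$. For $\tau=0$ we have $\xi\ne0$, which forces $r\in\{0,\rho_m\}$, and then $\partial_t\psi\ge0=Q(r)$. Thus $N$ is a viscosity solution, and (F4) applies.

(b) A count satisfies $\tau\partial_tN+\xi\partial_xN\le R(\xi,\tau)$ almost everywhere. Mollifying and integrating along segments gives (15), which is (14). So the right side of (13), with $G=N|_\Gamma$, agrees with $N$ on $\Gamma$. By (a) and (F4), it agrees with $N$ everywhere. $\square$

By (F1), for any finite set of solutions there is a sequence $h_n\downarrow0$ such that, for almost every $t>0$, condition (2) holds and
$$\frac{d}{dt}N(0,t)=Q(r_0(t)),\qquad\frac{N(0,t)-N(h_n,t)}{h_n}\to r_0(t), \tag{16}$$
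and likewise at $L$. We call such times *typical*. The inlet is *blocked* if $Q(r_0)<q_{\rm in}$, which implies $r_0>\rho_j$.

**Lemma 2.** *If the inlet is blocked at a typical time $t$, then $(0,t)$ has a minimizer $(y,s)$ with $s=0$ or $y=L$.*

*Proof.* If $(h_n,t)$ has a minimizer $(0,s)$, then using $r=\rho_j$ in $R$ gives
$$N(h_n,t)\ge N(0,s)+q_m(t-s)-\rho_jh_n\ge N(0,t)-\rho_jh_n.$$
For large $n$ this contradicts (16) and $r_0>\rho_j$. So the minimizers of $(h_n,t)$ eventually lie in $\{s=0\}\cup\{y=L\}$. Any limit point of them is a minimizer for $(0,t)$. $\square$

**Lemma 3.** *Let $w,\tilde w$ be count errors of two solutions, and let $\Delta(t)$ be the maximum of $\tilde w-w$ over $[0,L]\times[0,t]$. For almost every $t$ with $\dot\Delta(t)>0$, one of the following holds:*
$$\begin{aligned}&\Delta(t)=(\tilde w-w)(0,t)\quad\text{and}\quad\dot\Delta(t)\le\tilde q_{\rm in}(t)-q_{\rm in}(t),\\&\Delta(t)=(\tilde w-w)(L,t)\quad\text{and}\quad\dot\Delta(t)\le\tilde q_{\rm out}(t)-q_{\rm out}(t).\end{aligned}$$
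*As a consequence, (11) and closed-loop uniqueness hold for every law of the form (8) with a nonincreasing function in place of $\sigma_0$ and a functional satisfying (7) in place of $c$.*

*Proof.* Use a minimizer for $w$ as a competitor for $\tilde w$ in (14). This shows that the maximum defining $\Delta(t)$ is attained on $\Gamma$.

The function $\Delta$ is Lipschitz and nondecreasing. Let $t$ be typical with $\dot\Delta(t)>0$. Then $\Delta(s)<\Delta(t)$ for all $s<t$, so the maximum is attained at $(0,t)$ or $(L,t)$, say at $(0,t)$. The nonnegative function $\Delta-(\tilde w-w)(0,\cdot)$ vanishes at $t$. Hence
$$0<\dot\Delta(t)=Q(\tilde r_0)-Q(r_0).$$
If the inlet of $w$ were blocked, then $r_0>\rho_j$, and therefore $\tilde r_0<r_0$. By (16) we would have $(\tilde w-w)(h_n,t)>\Delta(t)$ for large $n$, which is impossible. So $Q(r_0)=q_{\rm in}$. Together with $Q(\tilde r_0)\le\tilde q_{\rm in}$, this proves the first assertion.

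Now consider a feedback law as in the statement, with input errors in $\tilde w$. In the first alternative, (7) gives
$$c[\tilde w]-c[w]\le\Delta(t)=\tilde w(0,t)-w(0,t).$$
So $\tilde w(0,t)-c[\tilde w]\ge w(0,t)-c[w]$, and thus $\tilde q_{\rm in}-q_{\rm in}\le d_{\rm in}$. The second alternative is similar. Therefore
$$\max_x(\tilde w-w)(x,t)\le\max_x(\tilde w-w)(x,0)+\int_0^t\big((d_{\rm in})_++(d_{\rm out})_+\big).$$
Adding the corresponding bound for $w-\tilde w$ gives (11), which contains uniqueness. $\square$

In the next two lemmas, $P^\pm$ are the predictors of $w_0=w(\cdot,0)$.

**Lemma 4.** *If a trajectory has $w(\cdot,T)\equiv C$, then $w=C$ along every setpoint characteristic from a point $(x,T)$, and $P^-(T)\le C\le P^+(T)$.*

*Proof.* The case $T=0$ is immediate, so let $T>0$. The bound $C\le P^+(T)$ follows from (14) with $s=0$.

Let $0<x<l^\star$, let $(y,s)$ be a minimizer for $(x,T)$, and put $\tau=T-s$. We have $N(x',T)\le N(y,s)+R(x'-y,\tau)$, with equality at $x'=x$. Moreover, $N(x',T)+\rho_{\rm f}^\star x'$ is constant near $x$. So the convex function $\xi\mapsto R(\xi,\tau)+\rho_{\rm f}^\star\xi$ is minimal at $\xi=x-y$. Its only minimum point is $u_{\rm f}\tau$, also when $\tau=0$.

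Hence $(y,s)$ is the foot of the setpoint characteristic, and $w(y,s)=C$. By (14), $w$ is nonincreasing in time along this segment, so it equals $C$ on all of it. Continuity extends this to $x=0$ and $x=l^\star$.

If $T\le D_{\rm f}$, we obtain $w_0=C$ on $[0,l^\star-u_{\rm f}T]$. If $T>D_{\rm f}$, we obtain
$$C=w(0,T-D_{\rm f})\ge w_0(0)-q^\star(T-D_{\rm f}). \tag{17}$$
In both cases $P_{\rm f}(T)\le C$. By symmetry, $P_{\rm c}(T)\le C$. $\square$

**Lemma 5.** *For every $w_0$ and every constant $C$, there is a solution $w^C$ starting from $w_0$ with inputs*
$$q_{\rm in}=\sigma_0(w^C(0,t)-C),\qquad q_{\rm out}=\sigma_0(w^C(L,t)-C). \tag{18}$$
*If $P^-(T)\le C\le P^+(T)$, then $w^C(\cdot,t)\equiv C$ for all $t\ge T$.*

*Proof.* Put $g(y,0)=w_0(y)$. For $y\in\{0,L\}$ and $s>0$, put $g(y,s)=\max\{C,w_0(y)-q^\star s\}$. Define
$$w^C(x,t)=\min_{(y,s)\in\Gamma,\ s\le t}\{g(y,s)+K(x,y,t-s)\}. \tag{19}$$
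Through (3), this is (13) with admissible data $G$, so it defines a trajectory. We check (2) at typical times, writing $a(t)=w^C(0,t)$.

If $a(t)>C$, then $a(t)\le g(0,t)=w_0(0)-q^\star t$. So $N(0,\cdot)$ is constant on $[0,t]$, and $Q(r_0)=0=q_{\rm in}$.

Almost everywhere on $\{a=C\}$ we have $\dot a=0$, so $Q(r_0)=q^\star=q_{\rm in}$.

If $a(t)<C$, a minimizer $(y,s)$ in (19) for $(0,t)$ differs from $(0,t)$. When $y=0$, we get $N(0,t)\ge N(0,s)+q_m(t-s)$ with $s<t$, so $r_0(t)=\rho_j$. When $y>0$, the slope bound for $R$ gives $N(h,t)\le N(0,t)-\rho_jh$ for $0<h<y$, so $r_0(t)\ge\rho_j$. In both cases (2) holds with $q_{\rm in}=q_m$.

Now suppose $P^-(T)\le C\le P^+(T)$ and $t\ge T$. In (19), terms with $s=0$ are at least $P^+(t)\ge C$. Terms with $s>0$ are at least $C$, since $K\ge0$. So $w^C(\cdot,t)\ge C$.

For the reverse bound, take $x\le l^\star$ and use the foot $(y,s)$ of its setpoint characteristic as a competitor. If $s=0$, then $y\le l^\star-u_{\rm f}T$, so $g(y,0)\le P^-(T)\le C$. If $s>0$, then $y=0$ and $s\ge(T-D_{\rm f})_+$. In that case $w_0(0)-q^\star s\le P^-(T)\le C$, so $g(0,s)=C$. Since $K$ vanishes along the characteristic, $w^C(x,t)\le C$. The case $x\ge l^\star$ is symmetric. $\square$

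We can now prove the theorem. Part (i) follows from Lemma 4 and (6). Part (v) and uniqueness follow from Lemma 3.

*Proof of (ii).* Put $T=T^\star(\rho_0)$, $C=c[w_0]$ and $w=w^C$. By Lemma 5, $w(\cdot,t)\equiv C$ for $t\ge T$. It remains to show that $c[w(\cdot,t)]=C$ for all $t$, since (18) then coincides with (8). This is clear for $t\ge T$.

Let $t<T$. The state $w(\cdot,t)$ reaches the level $C$ after a further time $T-t$, so $T^\star(\rho(\cdot,t))\le T-t$ by (i). If this inequality were strict, we could switch at time $t$ to a trajectory given by Lemma 5 and reach $\rho^\star$ from $\rho_0$ before time $T$. That contradicts (i), so $T^\star(\rho(\cdot,t))=T-t$.

By (6), both predictors of $w(\cdot,t)$ at horizon $T-t$ equal $c[w(\cdot,t)]$. By Lemma 4, $C$ lies between them. Hence $c[w(\cdot,t)]=C$. $\square$

*Proof of (iii).* For $T\ge\max\{D_{\rm f},D_{\rm c}\}$ we have $\varphi(y,T)=K(l^\star,y,T)$ for every $y$. Substituting (4), the condition $P^-(T)\le P^+(T)$ becomes
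$$n_{\rm f}+\int_0^y\rho_0\le R(l^\star-y,T),\qquad n_{\rm c}-\int_y^L\rho_0\le R(l^\star-y,T)\qquad\text{for all }y\in[0,L].$$
The right side has slope in $[0,\rho_m]$ as a function of $y$. So the first inequality is most restrictive for $\rho_0\equiv\rho_m$ and $y=L$, and the second for $\rho_0\equiv0$ and $y=0$. These two cases are (9), and hence $T^\star\le T_{\max}$ on $\mathcal X$.

Neither constant density agrees with $\rho^\star$ near either end of the road. By Lemma 4, both need a time at least $\max\{D_{\rm f},D_{\rm c}\}$. The larger of their minimal times therefore satisfies (9) and equals $T_{\max}$. $\square$

*Proof of (iv).* With $C=c[w_0]$, consider the Lyapunov functional
$$V(t)=\|\rho(\cdot,t)-\rho^\star\|_{L^1}+|w(0,t)-C|+|w(L,t)-C|.$$
By (F1) and (F2), in distributions,
$$\frac{d}{dt}\|\rho-\rho^\star\|_{L^1}\le F_0+F_L, \tag{20}$$
where
$$F_0=\operatorname{sgn}(r_0-\rho_{\rm f}^\star)(Q(r_0)-q^\star),\qquad F_L=\operatorname{sgn}(\rho_{\rm c}^\star-r_L)(Q(r_L)-q^\star).$$
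Let $a(t)=w(0,t)$ and use the three cases in the proof of Lemma 5. Where $a>C$, we have $F_0\le q^\star=-\dot a$. Where $a=C$, we have $F_0=0$ almost everywhere. Where $a<C$, we have $r_0\ge\rho_j$, so $F_0=\dot a$.

Thus $F_0\le-\frac{d}{dt}|a-C|$, and likewise at the outlet. It follows that $V$ is nonincreasing.

By (7), $C=w_0(x_0)$ for some $x_0$. Hence
$$|w_0(0)-C|+|w_0(L)-C|\le\int_0^L|w_0'|=\|\rho_0-\rho^\star\|_{L^1},$$
and $V(0)\le2\|\rho_0-\rho^\star\|_{L^1}$. The exponential bound follows from this together with (ii) and (iii). Theorem 1 is proved. $\square$

## VI. Proof of Theorem 2

We first construct $S_t$ and show that, at a fixed level, replacing $\sigma_0$ by $\sigma_\eta$ costs little time. We then show that updating the level through $c_\eta$ costs nothing more. Part (ii) follows from an explicit family of initial states.

We use the following *limit argument* twice. Suppose a feedback law is uniformly continuous in $w$ for the supremum norm. Let $w_h$ be solutions with common initial value, whose inputs differ from their feedback values by errors tending uniformly to zero as $h\to0$. The $w_h$ are uniformly Lipschitz, so a subsequence converges locally uniformly to some $w$. The inputs then converge to the feedback values of $w$. By (F3) and the first assertion of Lemma 3, the $w_h$ also converge to the solution with these limiting inputs. So $w$ is a closed-loop solution.

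**Lemma 6.** *The flow $S_t$ is a well-defined semigroup. It preserves order, is nonexpansive in the supremum norm, and satisfies $S_t0=0$ and $|S_tw-w|\le q_mt$.*

*Proof.* For existence, sample the inputs at the times $nh$, hold them in between, and apply the limit argument. For two solutions, Lemma 3 and the monotonicity of $\sigma_\eta$ give $\dot\Delta=0$ almost everywhere on $\{\Delta>0\}$. Hence $\Delta(t)\le\Delta(0)_+$. This yields uniqueness, order preservation and nonexpansiveness. The last two claims follow from $\sigma_\eta(0)=q^\star$ and (3). $\square$

Put $\alpha=\varepsilon/4$. Decreasing $\varepsilon$ if necessary, assume $\alpha<\min\{D_{\rm f},D_{\rm c}\}$. With $\nu=\min\{q^\star,\beta\}$, fix
$$0<\eta<\min\{\nu\alpha/2,\ \varphi(0,D_{\rm f}+\alpha),\ \varphi(L,D_{\rm c}+\alpha)\}. \tag{21}$$
A solution of $\dot a=\sigma_\eta(a)-q^\star$ with $|a|\le\eta$ satisfies $\frac{d}{dt}|a|\le-\nu\sqrt{|a|/\eta}$. It therefore reaches zero within a time $2\eta/\nu<\alpha$ and stays there.

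**Lemma 7.** *For every initial state, $S_{T^\star(\rho_0)+\varepsilon}(w_0-c[w_0])=0$.*

*Proof.* Normalize $c[w_0]=0$ and write $T=T^\star(\rho_0)$. Let $w=S_tw_0$, and let $\hat w$ be the solution of Lemma 5 with $C=0$.

*Step 1: $|w-\hat w|\le\eta$.* Suppose $w>\hat w+\eta$ at a boundary. Then either $\hat w<0$ there and its input is $q_m$, or $w>\eta$ there and its input is $0$. In both cases the input of $w$ is at most that of $\hat w$. By Lemma 3, the running maximum of $w-\hat w$ cannot rise above $\eta$.

Similarly, if $\hat w>w+\eta$ at a boundary, then $\hat w>0$ or $w<-\eta$. The input of $\hat w$ is then at most that of $w$, which gives the other bound.

*Step 2: with $s_0=T-D_{\rm f}$, we have $w(0,t)=0$ for all $t\ge(s_0+3\alpha)_+$.* Apply Lemma 4 to $\hat w$ at every time from $T$ on. It shows that $\hat w=0$, and hence $|w|\le\eta$, on
$$\Pi=\{(x,t):0\le x\le l^\star,\ t\ge0,\ t\ge s_0+x/u_{\rm f}\}.$$

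Suppose the inlet of $w$ is blocked at a typical time $t\ge s_0+\alpha$. Join $(0,t)$ to the minimizer given by Lemma 2. For a point $(y',s')$ of this segment, put $z=t-s'+y'/u_{\rm f}$. Points with $z\le\alpha$ belong to $\Pi$.

By (15) and the homogeneity of $R$, equality holds in (14) along the segment. Taking $r=\rho_j$ in (4), we get for $z\le\alpha$
$$w(0,t)-w(y',s')=K(0,y',t-s')\ge\beta(t-s')+(\rho_j-\rho_{\rm f}^\star)y'\ge\beta z. \tag{22}$$
The last inequality uses $\beta\le u_{\rm f}(\rho_j-\rho_{\rm f}^\star)$, which follows from concavity.

The left side of (22) is at most $2\eta<\beta\alpha$. So $z$ never reaches $\alpha$ on the segment. Since $L/u_{\rm f}>\alpha$, the segment must end at a point $(y,0)\in\Pi$, and $t<\alpha$. At that point $w=\hat w=0$, so (22) gives $w(0,t)>0$. We have shown that, at typical times,
$$\text{the inlet is blocked at }t\ge s_0+\alpha\quad\Longrightarrow\quad t<\alpha\ \text{ and }\ w(0,t)>0. \tag{23}$$

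If $s_0>-\alpha$, then (23) shows that the inlet is not blocked after time $s_0+2\alpha$. From then on, $a=w(0,\cdot)$ solves $\dot a=\sigma_\eta(a)-q^\star$ with $|a|\le\eta$. It therefore vanishes from time $s_0+3\alpha$ on.

If $s_0\le-\alpha$, then $(0,0)\in\Pi$, so $a(0)=0$. The inequality $\dot a\le\sigma_\eta(a)-q^\star$ gives $a\le0$ at all times. By (23), the inlet is not blocked at any typical time, so $a\equiv0$.

*Step 3: $w(\cdot,T')=0$ for $T'=T+4\alpha$.* For $x\le l^\star$, the foot of the setpoint characteristic from $(x,T')$ is either a point $(y,0)\in\Pi$ or a point $(0,s)$ with $s\ge s_0+4\alpha$. In both cases $w$ vanishes at the foot. By (14) and symmetry, $w(\cdot,T')\le0$.

For the lower bound, let $x\in[0,L]$ and let $(y,s)$ be a minimizer for $w$ at $(x,T')$. If $s=0$, then (14) for $\hat w$ gives $w(x,T')\ge\hat w(x,T')=0$. Otherwise we may assume $y=0$ by symmetry. If $s\ge s_0+3\alpha$, then Step 2 and $K\ge0$ give $w(x,T')\ge0$.

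In the remaining case, $\tau=T+3\alpha-s$ exceeds $D_{\rm f}$. By Step 1, the convexity of $\varphi(0,\cdot)$, and $\varphi(0,D_{\rm f})=0$,
$$\begin{aligned}w(x,T')&\ge\hat w(0,s)-\eta+\varphi(0,\tau+\alpha)\\&\ge\big[\hat w(0,s)+\varphi(0,\tau)\big]+\big[\varphi(0,D_{\rm f}+\alpha)-\eta\big].\end{aligned}$$
The first bracket is nonnegative by (14), because $\hat w(\cdot,T+3\alpha)=0$. The second is positive by (21). $\square$

*Proof of Theorem 2(i).* By Lemma 6, the predictors $P_\eta^\pm$ are finite, $P_\eta^-$ is nonincreasing in $T$, and $P_\eta^+$ is nondecreasing in $T$. Moreover,
$$S_T(w-C)=0\quad\Longleftrightarrow\quad P_\eta^-(T)\le C\le P_\eta^+(T).$$
Let $T_\eta(w)$ be the infimum of the times for which such a $C$ exists. By Lemma 7, $T_\eta\le T^\star+\varepsilon$. The infimum is attained, because $S_T(w-C)$ is continuous in $(T,C)$ and any such $C$ satisfies $|C|\le\max|w|+q_mT$.

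For $T\le T_\eta$ we have $P_\eta^-(T)\ge P_\eta^-(T_\eta)$. For $T\ge T_\eta$ we have $P_\eta^+(T)\ge P_\eta^+(T_\eta)\ge P_\eta^-(T_\eta)$. It follows that $P_\eta^-(T_\eta)\le c_\eta[w]\le P_\eta^+(T_\eta)$, that is,
$$S_{T_\eta(w)}\big(w-c_\eta[w]\big)=0. \tag{24}$$

Both predictors preserve order in $w$ and commute with adding constants, and (24) gives $c_\eta[0]=0$. So $c_\eta$ satisfies (7). Consequently, the arguments of $\sigma_\eta$ in (10) change by at most $\|\tilde\rho-\rho\|_*$ between two states. Each input changes by at most $q_m(\|\tilde\rho-\rho\|_*/\eta)^{1/2}$. This proves Hölder continuity. Lemma 3 gives uniqueness and (11).

For existence and the settling time we use a receding-horizon construction. Starting from $w_0$, define on each interval $[nh,(n+1)h]$
$$w_h(\cdot,t)=C_n+S_{t-nh}\big(w_h(\cdot,nh)-C_n\big),\qquad C_n=c_\eta[w_h(\cdot,nh)].$$
By (24) and induction on $n$,
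$$T_\eta(w_h(\cdot,t))\le(T_\eta(w_0)-t)_+.$$
So $w_h(\cdot,t)$ is constant in $x$ for $t\ge T^\star(\rho_0)+\varepsilon$. On the $n$th interval, $|C_n-c_\eta[w_h(\cdot,t)]|\le q_mh$. The limit argument therefore gives a closed-loop solution of (10) that equals $\rho^\star$ for $t\ge T^\star(\rho_0)+\varepsilon$.

Finally, $F_0\le|q_{\rm in}-q^\star|$ in (20). This is clear when $Q(r_0)=q_{\rm in}$. Otherwise $r_0>\rho_j$, and $F_0=Q(r_0)-q^\star\le q_{\rm in}-q^\star$. By (11) and the Hölder bound, $|q_{\rm in}-q^\star|\le q_m\sqrt{\delta/\eta}$. The same holds at the outlet. Integrating (20) up to the settling time gives (12). $\square$

*Proof of Theorem 2(ii).* By Remark 1, assume $D_{\rm f}\ge D_{\rm c}$. Take $\rho_0=\rho^\star+\mu$ with $0<\mu<\rho_m-\rho_{\rm c}^\star$, and $w_0(x)=-\mu x$. Then $P^-(T)=-q^\star(T-D_{\rm f})_+$.

The $C^1$ function $\xi\mapsto R(\xi,D_{\rm f})+\rho_{\rm f}^\star\xi$ has its minimum $q^\star D_{\rm f}$ at $\xi=l^\star$. So $K(l^\star,y,D_{\rm f})=o(y)$ as $y\to0$, and
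$$P^+(D_{\rm f})\le-\mu y+o(y)<0=P^-(D_{\rm f})$$
for small $y>0$. Hence $T^\star>D_{\rm f}$.

By Lemma 4, any solution that reaches $\rho^\star$ at time $T^\star$ has level $-q^\star(T^\star-D_{\rm f})$. Equality then holds in (17), so $N(0,t)=N(0,0)$ on $[0,T^\star-D_{\rm f}]$.

Suppose $q_{\rm in}(t)>0$ at a typical time in this interval. Then the inlet is blocked, and Lemma 2 gives $N(0,t)=N(y,s)+R(-y,t-s)$ with $s=0$ or $y=L$. If $s=0$, the choice $r=\rho_{\rm c}^\star+\mu$ in $R$ gives
$$N(0,t)\ge N(0,0)+tQ(r)>N(0,0).$$
If $y=L$, the choice $r=\rho_m$ gives
$$N(0,t)\ge N(L,0)+\rho_mL>N(0,0).$$
Both are impossible. So $q_{\rm in}=0$ almost everywhere on $(0,T^\star-D_{\rm f})$.

Letting $t\to0$, a continuous time-optimal feedback must have $q_{\rm in}=0$ at the state $\rho^\star+\mu$. Letting $\mu\to0$, it must have $q_{\rm in}=0$ at $\rho^\star$. But by (2), the equilibrium requires $q_{\rm in}=q^\star>0$. $\square$

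## VII. Example: The Greenshields Model

Let $Q(\rho)=v_m\rho(1-\rho/\rho_m)$, as in [1]. Then $u_{\rm f}=u_{\rm c}=u=v_m(1-2\rho^\star_{\rm f}/\rho_m)$, and
$$R(\xi,\tau)=\frac{\rho_m(v_m\tau-\xi)^2}{4v_m\tau}\qquad\text{for }|\xi|\le v_m\tau.$$
With $\kappa=(v_m+u)^2/(4uv_m)\ge1$, the conditions (9) become
$$\big(v_mT-(L-l^\star)\big)^2\ge4\kappa l^\star v_mT,\qquad(v_mT-l^\star)^2\ge4\kappa(L-l^\star)v_mT.$$
Solving them gives
$$T_{\max}=\frac{1}{v_m}\Big(\sqrt{\kappa\ell}+\sqrt{\kappa\ell+L-\ell}\Big)^2,\qquad\ell=\max\{l^\star,L-l^\star\}.$$

The example in [1] has $L=500$ m, $l^\star=200$ m, $\rho_{\rm f}^\star=32$ veh/km and $\rho_m=160$ veh/km. Then $\kappa=16/15$ and $T_{\max}\approx3.31\,L/v_m$. If, for instance, $v_m=40$ m/s, every initial density is brought exactly to the setpoint within 41.4 s.

**Remark 2.** The error in [1] is measured by
$$Z(t)=\|\rho-\rho_{\rm f}^\star\|_{H^1(0,l(t))}+\|\rho-\rho_{\rm c}^\star\|_{H^1(l(t),L)}+|l(t)-l^\star|^2,$$
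where $l(t)$ is the shock position. Under (8), $Z(t)=0$ for all $t\ge T^\star(\rho_0)$. A weaker norm is needed during the transient, because in the nonlinear model no control keeps $Z$ finite for all data with small $Z(0)$.

To see this, let $\chi$ be odd, with $\chi(y)=\min\{y,1-y\}$ on $[0,1]$ and $\chi(y)=0$ for $y\ge1$. Fix $x_0\in(0,l^\star)$ and $t_1>0$ with $4v_mt_1<\min\{x_0,l^\star-x_0,L-l^\star\}$. For small $\mu>0$ put
$$\rho_0(x)=\rho^\star(x)+\frac{\mu\rho_m}{2v_mt_1}\,\chi\Big(\frac{x-x_0}{\mu}\Big).$$
Then $Z(0)=O(\sqrt\mu)$. The characteristics starting from $|x-x_0|\le\mu/2$ first meet at time $t_1$, at the point $x_0+ut_1$, and create a jump there. By finite propagation speed, the inputs affect neither this jump nor the one at $l^\star$ up to time $t_1$. So $\rho(\cdot,t_1)$ has two jumps, and $Z(t_1)=\infty$.

## VIII. Conclusion

A standing shockwave of the nonlinear LWR model can be stabilized globally by static bilateral feedback, in the least possible time for each initial density. The design selects a vehicle-count level from two predictors, and its monotonicity gives uniqueness and robustness to input errors. Exact time optimality requires a discontinuous law, while continuous laws come uniformly close to it.

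Both controllers use the full density profile and the full metering range $[0,q_m]$, and the continuous one requires evaluating an auxiliary flow. Output feedback, tighter metering limits and nonconcave fundamental diagrams are not treated here.
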